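\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Img}{\mathsf{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
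\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Algebraic recollements are lifted from idempotents]{Recollements of algebraic triangulated categories\\ are lifted from idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which recollements of triangulated categories arise by deriving a recollement of Grothendieck categories along hereditary abelian model structures generated by sets. They are exactly those whose middle term is algebraic and well generated. Each of them, and more generally each finite stratification, already comes from idempotents in a triangular matrix ring. In the compactly generated case, projective and injective model structures suffice. We also show that no algorithm decides whether the recollement given by an idempotent of a finite dimensional algebra lifts to derived categories.
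\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, describes a category as glued from two smaller ones by six functors. The notion makes sense for abelian and for triangulated categories. The abelian version is much easier to produce: every idempotent $\eps$ of a ring $R$ gives a recollement
\begin{equation}\label{eq:idem}
\xymatrix@C=4pc{
\Mod R/R\eps R \ar[r]|-{\,i\,} &
\Mod R \ar@/_1.4pc/[l]_-{q} \ar@/^1.4pc/[l]^-{p} \ar[r]|-{\,e\,} &
\Mod \eps R\eps \ar@/_1.4pc/[l]_-{l} \ar@/^1.4pc/[l]^-{r}}
\end{equation}
with $e(M)=M\eps$. If the ideal $R\eps R$ is stratifying, then by Cline, Parshall and Scott \cite{CPS} the six derived functors form a recollement of derived categories.

It is natural to ask whether all recollements of derived module categories arise in this way, up to equivalence. Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY} showed that they do not, and characterized those that do. Psaroudakis and Vit\'oria \cite{PV} studied the corresponding question for more general abelian categories.

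Dalezios and Psaroudakis \cite{DP} introduced a wider lifting procedure. They derive the six functors of an abelian recollement with respect to hereditary abelian model structures, and they give a criterion for the result to be a recollement. Their applications include stratifying ideals and stable categories of Gorenstein projective modules. We determine the range of this procedure.

\begin{problem}
Which recollements of triangulated categories are lifts of recollements of abelian categories?
\end{problem}

A lift is defined by means of the Quillen adjoint triples of \cite{DP}, with all cotorsion pairs generated by sets; see Definition~\ref{def:lift}. Our main result says that the answer depends only on the middle term.

\begin{thmA}
For a recollement of triangulated categories with middle term $\T$, the following are equivalent.
\begin{itemize}
\item[(i)] The category $\T$ is algebraic and well generated.
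\item[(ii)] The recollement is a lift of a recollement of Grothendieck categories.
\item[(iii)] The recollement is a lift of \eqref{eq:idem} for some unital ring $R$ and some idempotent $\eps$ with $(1-\eps)R\eps=0$.
\end{itemize}
If $\T$ is algebraic and compactly generated, then the model structures in \textnormal{(iii)} can be chosen projective and injective, so as to satisfy \cite[Setup~6.5]{DP}.
\end{thmA}

In particular, the lifting theorem of \cite{DP} produces every recollement of the derived category of every ring, including the non-stratifying ones of \cite{AKLY}. No compactness hypothesis is placed on the functors or on the outer terms. We prove a stronger statement, Theorem~\ref{thm:main}, in which one ring with one pair of model structures realizes all recollements of a given finite stratification.

The proof starts from Porta's theorem \cite{Porta}, which presents $\T$ as a localization of the derived category of a dg category. The projection functors of a recollement need not preserve compact objects, but they preserve $\alpha$-compact objects for a large cardinal $\alpha$. This allows us to make the dg category strictly triangular, as is familiar for semiorthogonal decompositions of small categories \cite{KL}. The remaining gluing information is carried by the kernel of the localization, which becomes the class of trivial modules. The use of cotorsion pairs to model localizations and recollements goes back to Becker \cite{Becker} and Gillespie \cite{GilRec}. They obtain recollements from several model structures on one abelian category, whereas here the six functors must already form a recollement at the abelian level.

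The ring $R$ in Theorem~A is large, even when $\T$ is the derived category of a finite dimensional algebra. We do not show that $R$ can then be chosen finite dimensional. For finite dimensional algebras we consider instead the forward problem of whether a given abelian recollement lifts. Already in the classical case, this has no effective solution.

\begin{thmB}
No algorithm decides, for a finite dimensional $\mathbb{Q}$-algebra $R$ and an idempotent $\eps\in R$, whether the derived functors of \eqref{eq:idem} form a recollement of derived categories. This remains true for algebras of dimension $43$ with three simple modules and radical cube zero.
\end{thmB}

The closest antecedent of Theorem~B known to us is Anick's encoding of Diophantine equations in Hilbert series \cite{Anick}.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts that we use and defines lifts. In Section~\ref{sec:pres} we construct presentations adapted to a stratification (Proposition~\ref{prop:adapted}) and restrict them to the outer terms (Proposition~\ref{prop:restrict}). In Section~\ref{sec:models} we turn a presentation into abelian model structures on a module category (Proposition~\ref{prop:models}). Section~\ref{sec:lifting} proves Theorem~A. Section~\ref{sec:applications} gives applications and proves Theorem~B.

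\section{Abelian model structures and recollements}\label{sec:prelim}

Modules are right modules unless stated otherwise, and dg categories are small and defined over $\mathbb{Z}$. In an abelian category the symbol $\perp$ refers to $\Ext^1$. In a triangulated category it refers to $\Hom$.

\subsection{Cotorsion pairs}
By Hovey \cite{Hovey}, an abelian model structure is given by a \textbf{Hovey triple} $(\C,\W,\F)$ of cofibrant, trivial and fibrant objects. Here $\W$ is thick, that is, closed under summands and satisfying two-out-of-three for short exact sequences, and $(\C\cap\W,\F)$ and $(\C,\W\cap\F)$ are complete cotorsion pairs. A morphism is a weak equivalence if and only if it is a monomorphism with trivial cokernel followed by an epimorphism with trivial kernel.

The triple is \textbf{projective} if all objects are fibrant, and \textbf{injective} if all objects are cofibrant. It is \textbf{hereditary}, or \textbf{generated by sets}, if both cotorsion pairs are. The homotopy category of a hereditary triple is the stable category of the Frobenius category $\C\cap\F$ \cite{Gil}. It is therefore an algebraic triangulated category.

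\begin{fact}[{see \cite{GT}}]\label{fact:cot}
Let $R$ be a ring and $\G$ a set of $R$-modules. Then $({}^\perp(\G^\perp),\G^\perp)$ is a functorially complete cotorsion pair. Its left class consists of the summands of the $(\G\cup\{R\})$-filtered modules. A cotorsion pair in $\Mod R$ is hereditary if one of its classes is thick. In any Grothendieck category, a class of the form ${}^\perp\mathcal{J}$ is closed under filtrations (Eklof's lemma).
\end{fact}

\begin{fact}[{\cite[Proposition~5.5]{DP}}]\label{fact:retract}
Suppose that $\W$ is thick, that $(\C,\W\cap\F)$ and $({}^\perp\F,\F)$ are complete cotorsion pairs, and that ${}^\perp\F\subseteq\W$. Then $(\C,\W,\F)$ is a Hovey triple.
\end{fact}

\subsection{Dg modules}
For a dg category $\D$, let $\Ch(\D)$ be the Grothendieck category of dg modules and let $\gamma\colon\Ch(\D)\to\Der(\D)$ be the functor to the derived category. We write $\widehat{x}=\D(-,x)$.

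\begin{fact}[{see \cite{Keller}}]\label{fact:dg}
Every dg module has a semi-free resolution $P$ and a resolution $J$ that is homotopically injective and injective as a graded module. For such $P$ and $J$ and every dg module $N$,
\[
\Ext^1_{\Ch(\D)}(P,N)\cong\Hom_{\Der(\D)}(P,\Sigma N),\qquad
\Ext^1_{\Ch(\D)}(N,J)\cong\Hom_{\Der(\D)}(N,\Sigma J).
\]
The projective and the injective objects of $\Ch(\D)$ are contractible.
\end{fact}

\subsection{Lifts}
A strictly full triangulated subcategory $\Y\subseteq\T$ is \textbf{bilocalizing} if its inclusion has both adjoints. Put $\X={}^\perp\Y$. Every $T\in\T$ then lies in a functorial triangle
\begin{equation}\label{eq:triangle}
\tau T\longrightarrow T\longrightarrow\lambda T\longrightarrow\Sigma\tau T,
\qquad \tau T\in\X,\quad\lambda T\in\Y.
\end{equation}
Both $\X$ and $\Y$ are closed under coproducts, so $\tau$ and $\lambda$ preserve coproducts. The functors $\Y\hookrightarrow\T\xrightarrow{\tau}\X$ and their adjoints form a recollement, and every recollement is equivalent to one of this form. A \textbf{stratification} of $\T$ is a finite chain
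\[
0=\Y_0\subseteq\Y_1\subseteq\dots\subseteq\Y_n=\T
\]
of bilocalizing subcategories.

\begin{definition}\label{def:lift}
Consider a recollement of Grothendieck categories $(\A,\B,\C)$, with functors named as in \eqref{eq:idem}. Suppose that each of the three categories carries a first and a second hereditary Hovey triple, generated by sets and with the same trivial objects, such that:
\begin{itemize}
\item[(i)] the identity is left Quillen from the first structure to the second;
\item[(ii)] $i$ and $e$ are right Quillen for the first structures and left Quillen for the second structures.
\end{itemize}
Then $(q,i,p)$ and $(l,e,r)$ are Quillen adjoint triples, and by \cite[Corollary~2.10 and Proposition~3.6]{DP} they induce adjoint triples of triangulated functors
\[
\xymatrix@C=5pc{
\Ho(\A) \ar[r]|-{\,\mathbf{R}i\cong\mathbf{L}i\,} &
\Ho(\B) \ar@/_1.4pc/[l]_-{\mathbf{L}q} \ar@/^1.4pc/[l]^-{\mathbf{R}p} \ar[r]|-{\,\mathbf{R}e\cong\mathbf{L}e\,} &
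\Ho(\C). \ar@/_1.4pc/[l]_-{\mathbf{L}l} \ar@/^1.4pc/[l]^-{\mathbf{R}r}}
\]
A recollement equivalent to such a diagram is called a \textbf{lift} of $(\A,\B,\C)$.
\end{definition}

In \cite[Setup~6.5]{DP} the first structures are projective, the second are injective, and the structures on $\A$ are transferred along $i$. The last condition means that trivial objects are preimages under $i$, as are the fibrant objects of the first structure and the cofibrant objects of the second.

\section{Presentations adapted to a stratification}\label{sec:pres}

\begin{definition}
A \textbf{presentation} of a triangulated category $\T$ is a dg category $\D$ with a triangulated functor $L\colon\Der(\D)\to\T$ such that $L$ has a fully faithful right adjoint $F$ and the localizing subcategory $\Ker L$ is generated by a set. It is \textbf{projective} if $L$ also has a left adjoint.
\end{definition}

For a presentation we have $\Img F=(\Ker L)^\perp$, and the objects $L\widehat{x}$ generate $\T$.

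\begin{fact}\label{fact:wg}
Let $\T$ be well generated, with a set $\G_0$ of $\beta$-compact generators. Let $\T^\alpha$ denote its subcategory of $\alpha$-compact objects.
\begin{itemize}
\item[(i)] Every object lies in some $\T^\alpha$. For regular $\alpha\geq\beta$, the category $\T^\alpha$ is essentially small. It is the smallest thick subcategory that contains $\G_0$ and is closed under coproducts of fewer than $\alpha$ objects \cite{Neeman}.
\item[(ii)] The kernel of a coproduct preserving triangulated functor between well generated categories is generated by a set \cite[\S7.4]{KrauseLoc}.
\item[(iii)] Let $\T$ be algebraic and let $\alpha\geq\beta$ be regular. There are a dg enhancement $\G$ of a skeleton of $\T^\alpha$ and a fully faithful triangulated functor $\T\to\Der(\G)$. This functor has a left adjoint and sends the objects of $\T^\alpha$ to the corresponding representable modules \cite[Theorem~1.2 and its proof]{Porta}.
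\end{itemize}
\end{fact}

\begin{definition}
A presentation $(\D,L)$ is \textbf{adapted} to a stratification $(\Y_s)_{0\leq s\leq n}$ if the objects of $\D$ are partitioned into sets $D_1,\dots,D_n$ such that:
\begin{itemize}
\item[(i)] $L\widehat{x}\in\Y_s\cap{}^\perp\Y_{s-1}$ for $x\in D_s$;
\item[(ii)] $\D(x,y)$ is the zero complex for $x\in D_s$, $y\in D_t$ and $s>t$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:adapted}
Every stratification of an algebraic well generated triangulated category $\T$ admits an adapted presentation. If $\T$ is compactly generated, this presentation can be chosen projective.
\end{proposition}

\begin{proof}
Let $\tau_s,\lambda_s$ be the functors in \eqref{eq:triangle} for $\Y_s$, and put $\pi_s=\tau_{s-1}\lambda_s$. The functor $\pi_s$ preserves coproducts and takes values in $\T_s:=\Y_s\cap{}^\perp\Y_{s-1}$. The triangles
\[
\pi_sT\longrightarrow\lambda_sT\longrightarrow\lambda_{s-1}T\longrightarrow\Sigma\pi_sT
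\]
show that $T$ is an iterated extension of $\pi_1T,\dots,\pi_nT$.

Choose a regular $\alpha\geq\beta$ with $\pi_s\G_0\subseteq\T^\alpha$ for all $s$. The objects $T$ with $\pi_sT\in\T^\alpha$ form a thick subcategory closed under coproducts of fewer than $\alpha$ objects. Hence $\pi_s\T^\alpha\subseteq\T^\alpha$ by Fact~\ref{fact:wg}(i).

Take $\G$ as in Fact~\ref{fact:wg}(iii), and let $D_s$ be the set of its objects that lie in $\T_s$. Define $\D$ on the disjoint union of the $D_s$ by
\[
\D(x,y)=\begin{cases}\G(x,y)&\text{if }s\leq t,\\ 0&\text{if }s>t,\end{cases}
\qquad x\in D_s,\quad y\in D_t.
\]
These morphisms are closed under composition. For $s>t$ the complex $\G(x,y)$ is acyclic, because $x\in{}^\perp\Y_{s-1}$ and $y\in\Y_{s-1}$. Thus $\D\to\G$ induces quasi-isomorphisms on all morphism complexes, and derived induction $\Der(\D)\to\Der(\G)$ is fully faithful. By the preceding two paragraphs its image contains all representable modules, so it is an equivalence.

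Compose this equivalence with the left adjoint of $\T\to\Der(\G)$. We obtain a functor $L\colon\Der(\D)\to\T$ with a fully faithful right adjoint $F$, and $L\widehat{x}\cong x$ and $Fx\cong\widehat{x}$ for all $x$. By Fact~\ref{fact:wg}(ii), this is an adapted presentation.

Now let $\T$ be compactly generated and let $C\in\T$ be compact. Then $C\in\T^\alpha$, so $FC$ is compact. Consider the map
\[
\Hom_{\Der(\D)}(FC,M)\longrightarrow\Hom_\T(C,LM)
\]
induced by $L$. It is bijective when $M$ is a shifted representable module, since such modules lie in $\Img F$. Both sides are homological and preserve coproducts in $M$, so it is bijective for all $M$. Compact objects detect isomorphisms in $\T$, and therefore $L$ preserves products. Brown representability for the dual \cite[\S8.6]{Neeman}, applied to $\Der(\D)$, gives a left adjoint of $L$.
\end{proof}

\begin{setup}\label{setup:cut}
Let $(\D,L)$ be adapted to $(\Y_s)$ and fix $0<j<n$. Put $\Y=\Y_j$ and $\X={}^\perp\Y_j$, with $\tau$ as in \eqref{eq:triangle}. Let $\D'$ and $\D''$ be the full dg subcategories on $D_1\sqcup\dots\sqcup D_j$ and $D_{j+1}\sqcup\dots\sqcup D_n$, respectively. We have exact functors
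\[
\Ch(\D')\xrightarrow{\ \tilde\imath\ }\Ch(\D)\xrightarrow{\ \tilde e\ }\Ch(\D''),
\]
given by extension by zero and by restriction. We use the same symbols on derived categories.
\end{setup}

Since $\D(x,y)=0$ for $x\in\D''$ and $y\in\D'$, the functor $\tilde\imath$ is induction along $\D'\subseteq\D$. Hence it is fully faithful on derived categories. For any dg module $M$, the values of $M$ on $\D'$ form a dg submodule, which is quasi-isomorphic to $M$ when $\tilde eM$ is acyclic. So $\Img\tilde\imath=\Ker\tilde e$ in $\Der(\D)$.

The derived restriction functor $\tilde e$ has fully faithful adjoints $\tilde l$ and $\tilde r$. We therefore have a recollement $(\Der(\D'),\Der(\D),\Der(\D''))$, with functorial triangles
\begin{equation}\label{eq:dgtriangle}
\tilde l\tilde eM\longrightarrow M\longrightarrow\tilde\imath\tilde qM\longrightarrow\Sigma\tilde l\tilde eM.
\end{equation}

\begin{proposition}\label{prop:restrict}
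Under Setup~\ref{setup:cut}, the functors
\[
L'=L\tilde\imath\colon\Der(\D')\to\Y,\qquad L''=L\tilde l\colon\Der(\D'')\to\X
\]
are presentations. They are projective if $L$ is. Moreover $L''\tilde e\cong\tau L$, and the right adjoints $F'$ and $F''$ satisfy
\[
\tilde\imath^{\,-1}(\Img F)=\Img F',\qquad \tilde e(\Img F)\subseteq\Img F''.
\]
\end{proposition}

\begin{proof}
The images of $\tilde\imath$ and $\tilde l$ are the localizing subcategories generated by the representable modules of the objects of $\D'$ and $\D''$, respectively. Hence $L$ maps them into $\Y$ and $\X$. It follows that $L$ sends \eqref{eq:dgtriangle} to the triangle \eqref{eq:triangle} of $LM$. This gives
\begin{equation}\label{eq:commute}
L''\tilde e\cong\tau L,\qquad L'\tilde q\cong\lambda L.
\end{equation}

For $Y\in\Y$ and $x\in\D''$ we have $H^m(FY)(x)\cong\Hom_\T(L\widehat{x},\Sigma^mY)=0$. Thus $F|_\Y\cong\tilde\imath F'$ for a fully faithful functor $F'$, which is right adjoint to $L'$. If $\tilde\imath N\cong FT$, then $T\cong L'N$ lies in $\Y$, and so $N\cong F'T$. This proves the assertion about $\Img F'$.

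The right adjoint of $L''$ is $F''=\tilde eF|_\X$. By \eqref{eq:commute}, the counit at $X\in\X$ is the isomorphism $\tau X\to X$. Hence $F''$ is fully faithful. As $\tilde eF$ vanishes on $\Y$, we also have $\tilde eF\cong F''\tau$. This proves the assertion about $\Img F''$.

By \eqref{eq:commute}, the functors $\tilde q$ and $\tilde e$ map $\Ker L$ into $\Ker L'$ and $\Ker L''$. These restrictions are essentially surjective, since $\tilde\imath$ and $\tilde l$ provide sections. They preserve coproducts, so they take a generating set to generating sets. Thus $L'$ and $L''$ are presentations.

Finally, suppose that $L$ has a left adjoint $L_!$. Then $L'$ has the left adjoint $\tilde qL_!|_\Y$. Moreover $L''\cong L''\tilde e\tilde r\cong\tau L\tilde r$, and this functor has the left adjoint $\tilde eL_!|_\X$.
\end{proof}

\section{Abelian model structures from presentations}\label{sec:models}

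\begin{setup}\label{setup:ring}
Let $(\D,L)$ be a presentation of $\T$, with a partition $D_1\sqcup\dots\sqcup D_n$ of the objects of $\D$. For a pair $a=(x,m)$ with $x\in\D$ and $m\in\mathbb{Z}$, let $P_a\in\Ch(\D)$ represent the functor $N\mapsto N(x)^m$. It is a shift of the cone of the identity of $\widehat{x}$. The $P_a$ are finitely generated projective generators. Hence $\Ch(\D)$ is the category of unitary modules over the ring without unit
\[
I=\bigoplus_{a,b}\Hom_{\Ch(\D)}(P_a,P_b).
\]
Let $1_a\in I$ be the identity of $P_a$. Define the unital ring
\[
R=\mathbb{Z}\eps_1\oplus\dots\oplus\mathbb{Z}\eps_n\oplus I.
\]
Here the $\eps_s$ are orthogonal idempotents with sum $1$, and $\eps_s1_{(x,m)}=1_{(x,m)}\eps_s$ is $1_{(x,m)}$ for $x\in D_s$ and zero otherwise. Put
\[
U\colon\Mod R\to\Ch(\D),\qquad UM=MI=\bigoplus_aM1_a,
\]
and
\[
\Phi=L\gamma U\colon\Mod R\to\T,\qquad\W=\{M\in\Mod R\mid\Phi M=0\}.
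\]
\end{setup}

The functor $U$ is exact and preserves colimits. Its left adjoint is the exact inclusion $u\colon\Ch(\D)\to\Mod R$. Consequently $U$ preserves injective objects, and
\begin{equation}\label{eq:ext}
\Ext^1_R(uN,M)\cong\Ext^1_{\Ch(\D)}(N,UM).
\end{equation}
The functor $\Phi$ sends short exact sequences to triangles, so $\W$ is thick. Since $UR=\bigoplus_aP_a$, Fact~\ref{fact:dg} shows that $\W$ contains all projective and all injective modules.

We fix a set $\cS$ of semi-free dg modules that is closed under all shifts and generates $\Ker L$.

\begin{lemma}\label{lem:W}
The pair $(\W,\W^\perp)$ is a cotorsion pair generated by a set.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:dg} and adjunction, a dg module $N$ satisfies $L\gamma N=0$ if and only if $\Ext^1(N,J)=0$ for the injective resolutions $J$ of all objects of $\Img F$. By Eklof's lemma these dg modules are closed under filtrations. As $U$ preserves filtrations, so is $\W$.

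Let $\kappa$ be an infinite cardinal bounding the number of objects and morphisms of $\D$. Every element of an acyclic dg module lies in an acyclic dg submodule of cardinality at most $\kappa$: alternately generate a submodule and adjoin a primitive for each of its cycles, countably many times. The quotient is again acyclic. So every acyclic dg module is filtered by the set $\cS_{\mathrm{ac}}$ of representatives of the acyclic dg modules of cardinality at most $\kappa$.

Let $\G$ consist of $u\cS$, $u\cS_{\mathrm{ac}}$ and the cyclic $R/I$-modules. Then $\G\subseteq\W$, and Fact~\ref{fact:cot} gives ${}^\perp(\G^\perp)\subseteq\W$.

For the other inclusion take $M\in\W$ and $E\in\G^\perp$. By \eqref{eq:ext} and Eklof's lemma, $\Ext^1(A,UE)=0$ for every acyclic $A$. By Fact~\ref{fact:dg}, $\gamma UE$ lies in $\cS^\perp=(\Ker L)^\perp$. Choose a semi-free resolution $P\to UM$. It gives an exact sequence
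\[
0\longrightarrow P\longrightarrow UM\oplus\operatorname{cone}(1_P)\longrightarrow A\longrightarrow0
\]
with $A$ acyclic. Since $\gamma P\in\Ker L$, we have $\Ext^1(P,UE)=0$. Hence
\[
\Ext^1_R(MI,E)\cong\Ext^1(UM,UE)=0.
\]
The module $M/MI$ is filtered by cyclic $R/I$-modules, so $\Ext^1_R(M/MI,E)=0$ as well. We conclude that $\Ext^1_R(M,E)=0$.
\end{proof}

\begin{proposition}\label{prop:models}
Under Setup~\ref{setup:ring}, put
\[
\F=\{M\mid\gamma UM\in\Img F\},\qquad\E=\{M\mid\gamma UM=0\}.
\]
The following are hereditary Hovey triples on $\Mod R$, generated by sets:
\begin{itemize}
\item[(i)] $R_{\mathsf{inj}}=(\Mod R,\W,\W^\perp)$;
\item[(ii)] $R_{\mathsf{loc}}=({}^\perp\E,\W,\F)$;
\item[(iii)] $R_{\mathsf{proj}}=({}^\perp\W,\W,\Mod R)$, provided that the presentation is projective.
\end{itemize}
The functor $\Phi$ induces a triangle equivalence from their common homotopy category $\Ho(R)$ to $\T$.
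\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:W} it suffices to show that $\W\cap\W^\perp$ is the class of injective modules. It contains them. Conversely, embed $M\in\W\cap\W^\perp$ in an injective module. The cokernel lies in $\W$, so the embedding splits.

For the other two triples we use the following consequence of \eqref{eq:ext} and Fact~\ref{fact:dg}. If $\mathcal{P}$ is a set of semi-free dg modules closed under all shifts, then
\begin{equation}\label{eq:perp}
(u\mathcal{P})^\perp=\{M\mid\Hom_{\Der(\D)}(\mathcal{P},\gamma UM)=0\}.
\end{equation}

(ii) Apply \eqref{eq:perp} to $\cS$ and to the shifted representable modules. This shows that $\F$ and $\E$ are right classes of cotorsion pairs generated by sets. We have $\W\cap\F=\E$, because $\Ker L\cap\Img F=0$. Since $u\cS\subseteq\W$, Lemma~\ref{lem:W} gives ${}^\perp\F\subseteq\W$. Now apply Fact~\ref{fact:retract}.

(iii) Let $L_!$ be left adjoint to $L$. The objects $L\widehat{x}$ generate $\T$, so $\Ker L$ is the right orthogonal of the shifts of the objects $L_!L\widehat{x}$. Apply \eqref{eq:perp} to their semi-free resolutions. This shows that $({}^\perp\W,\W)$ is a cotorsion pair generated by a set. As $\W$ contains the projective modules, Fact~\ref{fact:retract} applies again.

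Each cotorsion pair above has a thick class and is therefore hereditary.

We claim that the weak equivalences are exactly the morphisms inverted by $\Phi$. They are certainly inverted. Conversely, suppose that $\Phi f$ is invertible, and factor $f$ as a trivial cofibration followed by a fibration. Then $\Phi$ inverts the fibration, so its kernel lies in $\W$. This proves the claim.

We have $Uu=\mathrm{id}$, and the counit $uUM\to M$ is inverted by $\Phi$. Hence $U$ identifies $\Ho(R)$ with the localization of $\Ch(\D)$ at the morphisms inverted by $L\gamma$. Every morphism of $\Der(\D)$ has the form $\gamma(f)\gamma(s)^{-1}$ with $s$ a quasi-isomorphism. So this localization is that of $\Der(\D)$ at the morphisms inverted by $L$. The latter is $\T$, because $L$ has a fully faithful right adjoint.

Finally, $\Phi$ sends short exact sequences to triangles, functorially, and annihilates $\W$. Its restriction to the Frobenius category of fibrant and cofibrant objects therefore induces a triangulated functor on the stable category.
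\end{proof}

\section{Realizing recollements as lifts}\label{sec:lifting}

\begin{theorem}\label{thm:main}
Let $0=\Y_0\subseteq\dots\subseteq\Y_n=\T$ be a stratification of an algebraic well generated triangulated category. There are
\begin{itemize}
\item a ring $R$ with orthogonal idempotents $1=\eps_1+\dots+\eps_n$ such that $\eps_tR\eps_s=0$ for $s>t$,
\item two hereditary Hovey triples on $\Mod R$ with the same trivial objects, and
\item a triangle equivalence $\Ho(R)\simeq\T$,
\end{itemize}
with the following property. For every $0<j<n$, the recollement defined by $\Y_j$ is a lift of \eqref{eq:idem} for $\eps=\eps_{j+1}+\dots+\eps_n$, with these data on the middle term. The second model structures are injective, and both structures on $\Mod R/R\eps R$ are transferred along $i$. If $\T$ is compactly generated, the first model structures can be chosen projective.
\end{theorem}

\begin{proof}
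Choose an adapted presentation $(\D,L)$ by Proposition~\ref{prop:adapted}, projective if $\T$ is compactly generated. Form $R$ as in Setup~\ref{setup:ring}. For $x\in D_s$, $y\in D_t$ and $s>t$ we have
\[
\Hom(P_{(x,m)},P_{(y,m')})=P_{(y,m')}(x)^m=0.
\]
Thus $\eps_tR\eps_s=0$.

Fix $j$, and use the notation of Setup~\ref{setup:cut}. By Proposition~\ref{prop:restrict}, $(\D',L')$ and $(\D'',L'')$ are presentations of $\Y$ and $\X$. We mark the data that Section~\ref{sec:models} attaches to them by one and two primes. Since $(1-\eps)R\eps=0$, we have $R\eps R=\eps R$, and hence
\[
R'=(1-\eps)R(1-\eps)\cong R/R\eps R,\qquad R''=\eps R\eps.
\]
By construction $Ui=\tilde\imath U'$ and $U''e=\tilde eU$. Proposition~\ref{prop:restrict} now gives
\begin{equation}\label{eq:Phi}
\Phi i\cong\Phi',\qquad\Phi''e\cong\tau\Phi,
\end{equation}
and
\begin{equation}\label{eq:classes}
\W'=i^{-1}\W,\qquad\F'=i^{-1}\F,\qquad e\W\subseteq\W'',\qquad e\F\subseteq\F''.
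\end{equation}

Equip the three module categories with the triples of Proposition~\ref{prop:models}. As second structures take the injective ones. As first structures take the projective ones if $\T$ is compactly generated, and those of type $\mathsf{loc}$ otherwise. The projective structures exist on all three categories by Proposition~\ref{prop:restrict}. The structures on $\Mod R$ do not depend on $j$.

On each category the two structures have the same weak equivalences, and every monomorphism is a cofibration in the second. So the identity is a left Quillen equivalence from the first to the second. The functors $i$ and $e$ are exact and preserve trivial objects, so they are left Quillen for the injective structures. By \eqref{eq:classes} they also preserve the fibrant and the trivially fibrant objects of the first structures, so they are right Quillen for these. The conditions of Definition~\ref{def:lift} hold. The first two equalities in \eqref{eq:classes} show that the structures on $\Mod R'$ are transferred along $i$.

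Since $i$ and $e$ preserve weak equivalences, their derived functors are the functors that they induce on homotopy categories. By \eqref{eq:Phi} and Proposition~\ref{prop:models}, the diagram
\[
\xymatrix@C=3.5pc{
\Ho(R/R\eps R)\ar[r]^-{\mathbf{R}i}\ar[d]_{\Phi'}^{\simeq}&
\Ho(R)\ar[r]^-{\mathbf{R}e}\ar[d]_{\Phi}^{\simeq}&
\Ho(\eps R\eps)\ar[d]_{\Phi''}^{\simeq}\\
\Y\ar[r]&\T\ar[r]^{\tau}&\X}
\]
commutes up to natural isomorphism. The other four derived functors are the adjoints of those in the upper row. By uniqueness of adjoints, they correspond to the other four functors of the recollement defined by $\Y$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The case $n=2$ of Theorem~\ref{thm:main} gives (i)$\Rightarrow$(iii) and the last assertion. The implication (iii)$\Rightarrow$(ii) is immediate.

Assume (ii). Then $\T$ is the homotopy category of a hereditary Hovey triple on a Grothendieck category, and so it is algebraic. The cotorsion pairs are complete and generated by sets, so the model structure is combinatorial \cite[Lemma~3.7]{PS}. The homotopy category of a stable combinatorial model category is well generated \cite[Theorem~3.9]{CR}. This proves (i).
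\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Derived and stable categories}
The question in \cite[Question~1.1]{AKLY}, whether every recollement of derived module categories comes from an idempotent, has a negative answer for ordinary derived functors. It has a positive answer for the derived functors of \cite{DP}.

\begin{corollary}
Let $\T$ be one of the following:
\begin{itemize}
\item[(i)] the derived category of a ring or of a dg category;
\item[(ii)] the derived category of quasi-coherent sheaves on a quasi-compact separated scheme;
\item[(iii)] the homotopy category of complexes of injective modules over a right noetherian ring;
\item[(iv)] the stable category of Gorenstein projective modules over an Iwanaga--Gorenstein ring.
\end{itemize}
Then every recollement with middle term $\T$ is obtained from an idempotent of a ring by the construction of \cite[Theorem~6.7]{DP}.
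\end{corollary}

\begin{proof}
These categories are algebraic. They are compactly generated by \cite{Keller}, \cite{NeemanDuality}, \cite{KrauseStable} and \cite{Hovey}, respectively. Apply Theorem~A.
\end{proof}

\begin{example}
No recollement with the stable homotopy category as middle term is a lift. Indeed, in an algebraic triangulated category the identity of the cone of $2\cdot1_T$ is annihilated by $2$. This fails for the mod $2$ Moore spectrum.
\end{example}

\subsection{Stratifying ideals of finite dimensional algebras}
The derived functors of \eqref{eq:idem} form a recollement of derived categories if and only if $R\eps R$ is stratifying, that is, if and only if multiplication induces an isomorphism
\[
R\eps\otimes^{\mathbf{L}}_{\eps R\eps}\eps R\longrightarrow R\eps R;
\]
see \cite{CPS} and \cite[\S7.2]{DP}. We express a condition on products of matrices in this form. The use of a twist to move a parameter at each syzygy is modelled on Schulz's example \cite{Schulz}.

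Let $k$ be a field and $V$ a finite dimensional vector space. Fix endomorphisms $\sigma_1,\dots,\sigma_m$ of $V$, a vector $v\in V$ and a functional $\varphi\in V^*$ with $\varphi(v)\neq0$.

Let $B=ke_1\oplus ke_2\oplus V$, with $V=e_1Ve_2$, be the generalized Kronecker algebra. Extend each $\sigma_j$ to an algebra endomorphism of $B$ fixing $e_1$ and $e_2$. Define
\[
C=B\oplus Bz_1\oplus\dots\oplus Bz_m,\qquad z_jb=\sigma_j(b)z_j,\quad z_jz_{j'}=0.
\]
This algebra is free as a left $B$-module. We regard $B$-modules as $C$-modules on which the $z_j$ vanish.

For $\psi\in V^*$, let $X_\psi=kx_1\oplus kx_2$ be the right $B$-module with $x_se_s=x_s$ and $x_1w=\psi(w)x_2$ for $w\in V$. Let $Y$ be the left $B$-module defined by the projective resolution
\begin{equation}\label{eq:Y}
0\longrightarrow Be_1\xrightarrow{\ \cdot v\ }Be_2\longrightarrow Y\longrightarrow0.
\end{equation}
Finally, put
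\[
R=\begin{pmatrix}C&Y\\X_\varphi&k\end{pmatrix},\qquad
\eps=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
where both products of $X_\varphi$ and $Y$ are zero.

\begin{proposition}\label{prop:strat}
The ideal $R\eps R$ is stratifying if and only if
\[
\varphi(\sigma_{j_1}\cdots\sigma_{j_d}v)\neq0
\]
for all $d\geq1$ and all $j_1,\dots,j_d$.
\end{proposition}

\begin{proof}
We have $R\eps=C\oplus X_\varphi$, $\eps R=C\oplus Y$ and $R\eps R=C\oplus X_\varphi\oplus Y$. Hence the ideal is stratifying if and only if $\Tor^C_d(X_\varphi,Y)=0$ for all $d\geq0$.

By \eqref{eq:Y}, the groups $\Tor^B_*(X_\psi,Y)$ are the homology of $k\xrightarrow{\psi(v)}k$. In particular $X_\psi\otimes_CY=X_\psi\otimes_BY$ vanishes if and only if $\psi(v)\neq0$.

There is an exact sequence of $C$-modules
\[
0\longrightarrow\bigoplus_{j=1}^mX_{\psi\sigma_j}\longrightarrow X_\psi\otimes_BC\longrightarrow X_\psi\longrightarrow0.
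\]
Since $C$ is free as a left $B$-module, $\Tor^C_*(X_\psi\otimes_BC,Y)\cong\Tor^B_*(X_\psi,Y)$. So whenever $\psi(v)\neq0$,
\begin{equation}\label{eq:shift}
\Tor^C_{d+1}(X_\psi,Y)\cong\bigoplus_{j=1}^m\Tor^C_d(X_{\psi\sigma_j},Y)
\qquad(d\geq0).
\end{equation}

If all the displayed scalars are nonzero, then \eqref{eq:shift} and induction show that all the groups $\Tor^C_d(X_\varphi,Y)$ vanish. Otherwise choose $\psi=\varphi\sigma_{j_1}\cdots\sigma_{j_d}$ with $\psi(v)=0$ and $d$ minimal. Then \eqref{eq:shift} can be applied $d$ times. It exhibits $X_\psi\otimes_CY\cong k$ as a summand of $\Tor^C_d(X_\varphi,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
An instance of Post's correspondence problem is a list of pairs $(a_1,b_1),\dots,(a_m,b_m)$ of words over the alphabet $\{1,2\}$. It is solvable if $a_{j_1}\cdots a_{j_d}=b_{j_1}\cdots b_{j_d}$ for some nonempty sequence of indices. Solvability is undecidable already for $m=5$ \cite{Neary}.

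We use the standard encoding of words by matrices; compare \cite{Paterson}. Let $[a]$ be the integer whose base $3$ expansion is the word $a$. The map $a\mapsto[a]$ is injective, and $[ab]=3^{|b|}[a]+[b]$. Take $k=\mathbb{Q}$, $V=\mathbb{Q}^4$ and
\begin{gather*}
\sigma_j(x,y,z,t)=\bigl(3^{|a_j|}x+[a_j]z,\ 3^{|b_j|}y+[b_j]z,\ z,\ 0\bigr),\\
v=(0,0,1,1),\qquad\varphi(x,y,z,t)=x-y+t.
\end{gather*}
Then $\varphi(v)=1$, and for $d\geq1$,
\[
\varphi(\sigma_{j_1}\cdots\sigma_{j_d}v)=[a_{j_d}\cdots a_{j_1}]-[b_{j_d}\cdots b_{j_1}].
\]
By Proposition~\ref{prop:strat}, the ideal $R\eps R$ is stratifying if and only if the instance has no solution. The structure constants of $R$ are computable from the instance, so the lifting problem is undecidable.

For $m=5$ we have $\dim B=6$, $\dim C=36$, $\dim X_\varphi=2$ and $\dim Y=4$. Thus $\dim R=43$, and $R/\operatorname{rad}R\cong\mathbb{Q}^3$. The radical of $C$ has cube zero, its square annihilates $X_\varphi$ and $Y$, and these two modules multiply to zero. Hence $(\operatorname{rad}R)^3=0$.
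\end{proof}

\end{document}
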